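\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\Kind}{\ind\nolimits^{K}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\MM}{\mathbb{M}}

\title{Kim-Independence via Parallel Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kaplan and Ramsey that NSOP$_1$ is equivalent to each of Kim's lemma, local character, symmetry, and the independence theorem for Kim-independence over models. Symmetry and the independence theorem both follow from one construction, valid in every theory, which repeatedly cuts a coheir sequence in two. It replaces indiscernible trees, the Erd\H{o}s--Rado theorem, tree Morley sequences, and the zig-zag lemma.
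\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The structure theory of simple theories rests on the symmetry of non-forking and on the independence theorem, due to Kim \cite{Kim98} and to Kim and Pillay \cite{KP97}. The larger class of NSOP$_1$ theories was defined by D\v{z}amonja and Shelah \cite{DS04} and connected to amalgamation by Chernikov and Ramsey \cite{CR16}. Kaplan and Ramsey then found the independence relation suited to it. Their main theorem \cite[Theorem 8.1]{KR20} says that a theory is NSOP$_1$ exactly when this relation, Kim-independence, satisfies any one of Kim's lemma, local character, symmetry, and the independence theorem. By work of Mutchnik \cite{Mut22} and Chernikov \cite{Che26}, which we will not need, the class is now known to coincide with NSOP$_2$ and NSOP$_3$.

The difficult parts of the theorem are symmetry and the independence theorem. For each of them, Kaplan and Ramsey build an ill-founded tree of parameters by transfinite recursion, applying the modeling theorem for tree indiscernibles at every successor stage. They homogenize it by Erd\H{o}s--Rado, and then apply a second form of Kim's lemma to its branches, the tree Morley sequences. Mukaigawara \cite{Muk20} has outlined a proof of symmetry in which Ramsey's theorem and compactness replace Erd\H{o}s--Rado. The work closest to ours is that of Dobrowolski and Kamsma in positive logic \cite{DK22}. They isolate the feature of a tree Morley sequence that is used in \cite[Proposition 5.13]{KR20}, namely that it runs \emph{parallel} to an invariant Morley sequence, but they still obtain such sequences from trees. Their first proof of the independence theorem also compared parallel sequences. It had a gap at the extraction of indiscernibles, and the corrected proof \cite{DK24} returns to trees and the zig-zag lemma.

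Here we construct the parallel sequences directly. Suppose $c\Kind_M b$. Then, for any coheir Morley sequence of copies of $b$, some copy of $c$ is related to all of its terms as $c$ is to $b$. Cut the sequence into two infinite halves. Choose a copy $c'$ of $c$ for the first half, generically, so that the second half remains a Morley sequence over $c'$. The halves have the same type over everything chosen earlier, so $c'$ has a conjugate over those choices which serves the second half. Now repeat with the second half. The generic copies form a Morley sequence, their conjugates are correctly related to all later copies of $b$, and the two sequences are parallel. This is Lemma \ref{halving}. Symmetry is immediate from it, and the same sequences yield the independence theorem. The recursion has length $\omega$, the only partition theorem used is Ramsey's, and neither extension nor the chain condition for $\Kind$ is needed.

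Our contribution is this lemma and its use in Sections \ref{symsec} and \ref{itsec}. The other sections are compact versions of known arguments, written out so that the proof depends only on textbook facts about indiscernibles and invariant types. Section \ref{synsec} relates SOP$_1$ to parallel sequences, following \cite{CR16} and \cite{KR20}. Section \ref{kimsec} derives Kim's lemma as in \cite{KR20}. Section \ref{locsec} proves local character by an argument of Simon from \cite{KRS19}. In Section \ref{mainsec} we read off all the converse implications from one configuration and assemble the theorem.

\section{Syntax}\label{synsec}

We work in a monster model $\MM$ of a complete theory $T$. Sets and models are small, and $M$ always denotes a model. Tuples may be infinite, except where they are the variables or parameters of a single formula.

A sequence $J$ is \emph{based on} an infinite sequence $I$ over $B$ if every formula over $B$ true of all increasing tuples from $I$ is true of all increasing tuples from $J$. By Ramsey's theorem and compactness, there is a $B$-indiscernible such $J$ of any prescribed infinite order type. We call this \emph{extracting} over $B$.

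\begin{defn}[{\cite[Definition 2.2]{DS04}}]
A formula $\varphi(x;y)$ has \emph{SOP$_1$} if there are $(e_\eta)_{\eta\in2^{<\omega}}$ such that the instances $\varphi(x;e_\eta)$ along any branch are jointly consistent, while $\varphi(x;e_{\eta\frown1})\wedge\varphi(x;e_\nu)$ is inconsistent whenever $\eta\frown0\unlhd\nu$. The theory $T$ is \emph{NSOP$_1$} if no formula has SOP$_1$.
\end{defn}

\begin{defn}
Sequences $(a_i)_{i<\omega}$ and $(b_i)_{i<\omega}$ are \emph{parallel over} $C$ if $(a_ib_i)_{i<\omega}$ is $C$-indiscernible and $a_i\equiv_{Ca_{<i}b_{<i}}b_i$ for every $i$.
\end{defn}

This relation is symmetric in the two sequences. The name comes from \cite{DK22}. The next lemma is a form of \cite[Lemmas 2.2 and 2.3]{KR20}, which build on \cite[Lemma 5.2]{CR16}. We shorten the proof by exchanging one term at a time.

\begin{lem}\label{parallel}
Suppose $T$ is NSOP$_1$, the sequences $(a_i)_{i<\omega}$ and $(b_i)_{i<\omega}$ are parallel over $C$, and $\pi(x;y)$ is a partial type over $C$. If $\bigcup_i\pi(x;a_i)$ is consistent, then so is $\bigcup_i\pi(x;b_i)$.
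\end{lem}

\begin{proof}
By compactness we may assume that $\pi$ is a formula $\varphi$. It suffices to prove, for all data as in the statement, that
\[
\{\varphi(x;b_0)\}\cup\{\varphi(x;a_i):i\geq1\}\text{ is consistent.}\tag{$*$}
\]
Indeed, the tails starting at $n$ are parallel over $Ca_{<n}b_{<n}$. Applying $(*)$ to them and to $\varphi(x;y)\wedge\bigwedge_{i<n}\varphi(x;b_i)$, we see inductively that $\{\varphi(x;b_i):i\leq n\}\cup\{\varphi(x;a_i):i>n\}$ is consistent for every $n$.

Suppose $(*)$ fails, and choose $k\geq2$ with $\varphi(x;b_0)\wedge\bigwedge_{0<i<k}\varphi(x;a_i)$ inconsistent. Put
\[
\psi(x;y_0,\dots,y_{k-1})=\bigwedge_{i<k}\varphi(x;y_i),\qquad A_n=(a_{kn},\dots,a_{kn+k-1}).
\]
Then $\{\psi(x;A_n):n<\omega\}$ is consistent and, by indiscernibility,
\[
\varphi(x;b_{kn})\wedge\psi(x;A_l)\text{ is inconsistent whenever }n\leq l.\tag{$**$}
\]
Choose $\sigma_n\in\Aut(\MM/Ca_{<kn}b_{<kn})$ with $\sigma_n(a_{kn})=b_{kn}$. For $\eta\in2^n$, define
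\[
g_\eta=\sigma_1^{\eta(0)}\circ\dots\circ\sigma_n^{\eta(n-1)},\qquad e_\eta=g_\eta(A_n).
\]
Since $\sigma_l$ fixes $A_nb_{kn}$ for $l>n$, the maps $g_\nu$ and $g_\eta$ agree on $A_nb_{kn}$ whenever $\nu\unrhd\eta\in2^n$.

In particular, for $\nu\in2^l$ we have $(e_\eta)_{\eta\unlhd\nu}=g_\nu(A_0,\dots,A_l)$, so $\psi$ is consistent along branches. Next, suppose $\eta\in2^{n-1}$ and $\eta\frown0\unlhd\nu\in2^l$. Then
\[
g_\nu(b_{kn})=g_{\eta\frown0}(b_{kn})=g_\eta(\sigma_n(a_{kn}))=g_{\eta\frown1}(a_{kn}),
\]
which is the first entry of $e_{\eta\frown1}$. Applying $g_\nu$ to $(**)$ shows that $\psi(x;e_{\eta\frown1})\wedge\psi(x;e_\nu)$ is inconsistent. After appending the parameters of $\psi$ to each $e_\eta$, we have an instance of SOP$_1$, a contradiction.
\end{proof}

For the converse implications we will need the pigeonhole argument of \cite[Proposition 5.6]{CR16}.

\begin{lem}\label{array}
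Suppose $\varphi(x;y)$ has SOP$_1$ and $\kappa$ is an infinite cardinal. There are a tuple $d$ and a $d$-indiscernible sequence $(a_ib_i)_{i<\kappa}$ such that, for all $i<j<\kappa$:
\begin{enumerate}
\item $a_i\equiv_{a_{<i}b_{<i}}b_i$.
\item $\models\varphi(d;a_i)$.
\item $\varphi(x;b_i)$ is inconsistent with each of $\varphi(x;a_j)$ and $\varphi(x;b_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Conditions (1)--(3) pass to subsequences. By Ramsey and compactness, it is therefore enough to find $d$ and a sequence of length $\omega$, not necessarily indiscernible, satisfying (2), (3), and the restriction of (1) to a given finite set $\Delta$ of formulas.

Let $(e_\eta)$ witness SOP$_1$ and put $\eta_0=\emptyset$. Suppose $\eta_n$ and $a_{<n}b_{<n}$ have been chosen. There are only finitely many $\Delta$-types over $a_{<n}b_{<n}$, so for some $l<l'$ the tuples
\[
b_n=e_{\eta_n\frown0^{l}\frown1}\quad\text{and}\quad a_n=e_{\eta_n\frown0^{l'}\frown1}
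\]
have the same one. Put $\eta_{n+1}=\eta_n\frown0^{l'}\frown1$. The $a_n$ lie on a branch, which gives $d$. All nodes chosen after stage $n$ extend $\eta_n\frown0^l\frown0$, which gives (3).
\end{proof}

\section{Kim-dividing}\label{kimsec}

\subsection{Invariant types and coheirs}

We recall some standard facts; see \cite[Chapter 2]{Sim15}. Let $q$ and $r$ be global $M$-invariant types and let $B\supseteq M$. The global $M$-invariant type $q\otimes r$ is determined by the rule that $(a,b)\models(q\otimes r)|_B$ if and only if $b\models r|_B$ and $a\models q|_{Bb}$. Its restriction to $M$ depends only on $q$ and $r|_M$.

A \emph{Morley sequence in $q$ over $B$} is an infinite sequence $(b_i)$ with $b_i\models q|_{Bb_{<i}}$ for all $i$. Such sequences exist in every infinite order type. They are exactly the infinite sequences whose increasing $n$-tuples realize $q^{\otimes n}|_B$ for all $n$. In particular they are $B$-indiscernible, and being one is preserved by extraction over any set containing $B$. Those of order type $\omega$ are the realizations of $q^{\otimes\omega}|_B$, and consecutive $\omega$-blocks of a Morley sequence in $q$ realize the corresponding tensor power of $q^{\otimes\omega}$.

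A \emph{coheir over $M$} is a global type finitely satisfiable in $M$. Coheirs are $M$-invariant, every partial type finitely satisfiable in $M$ extends to a coheir, and $q^{\otimes\omega}$ is a coheir if $q$ is. An ultrafilter $\mathcal D$ on a power of $M$ defines the coheir $\Av(\mathcal D,\MM)$, which consists of the formulas whose set of solutions in $M$ belongs to $\mathcal D$.

We use coheirs because they have the following well-known left extension property; see \cite[Remark 2.16]{CK12}.

\begin{lem}\label{left}
Suppose $q(y)$ is a coheir over $M$ and $\pi(y,z)$ is a partial type over $M$ consistent with $q|_M$. Then $q(y)\cup\pi(y,z)$ extends to a coheir over $M$.
\end{lem}

\begin{proof}
Let $\chi(y)\in q$ and let $\theta(y,z)$ be a finite conjunction from $\pi$. The formula $\chi(y)\wedge\exists z\,\theta(y,z)$ lies in $q$, so it has a solution in $M$. As $M$ is a model, $\chi\wedge\theta$ has a solution in $M$ too.
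\end{proof}

\subsection{Kim's lemma}

\begin{defn}[{\cite[Section 3.2]{KR20}}]
Let $\varphi(x;y)$ be a formula over $M$.
\begin{enumerate}
\item For a global $M$-invariant type $q(y)$, we say $\varphi$ \emph{$q$-divides} over $M$ if its instances along a Morley sequence in $q$ over $M$ are jointly inconsistent. The triple $(\varphi,M,\mathcal D)$ is \emph{higher} if $\varphi$ does not $\Av(\mathcal D,\MM)$-divide over $M$.
\item The instance $\varphi(x;b)$ \emph{Kim-divides} over $M$ if $\varphi$ $q$-divides for some global $M$-invariant $q\supseteq\tp(b/M)$.
\item A formula or type \emph{Kim-forks} over $M$ if it implies a finite disjunction of formulas that Kim-divide over $M$. The notation $a\Kind_Mb$ means that $\tp(a/Mb)$ does not Kim-fork over $M$.
\end{enumerate}
\end{defn}

The next two arguments are those of \cite[Propositions 3.15 and 3.19]{KR20}.

\begin{prop}[Kim's lemma]\label{kim}
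Suppose $T$ is NSOP$_1$, $q$ and $r$ are global $M$-invariant types with $q|_M=r|_M$, and $\pi(x;y)$ is a partial type over $M$. If $\pi$ is consistent along a Morley sequence in $q$ over $M$, then it is consistent along every Morley sequence in $r$ over $M$.
\end{prop}

\begin{proof}
By compactness, the order types of the sequences do not matter. Take $(a_ib_i)_{i<\omega}$ with $a_ib_i\models(q\otimes r)|_{Ma_{>i}b_{>i}}$, that is, a Morley sequence indexed by the reverse of $\omega$. It is $M$-indiscernible. Since $a_i\equiv_Mb_i$ and $\tp(a_{<i}b_{<i}/Ma_ib_i)$ extends to a global $M$-invariant type, we have $a_i\equiv_{Ma_{<i}b_{<i}}b_i$. Thus $(a_i)$ and $(b_i)$ are parallel over $M$, and Lemma \ref{parallel} applies.
\end{proof}

\begin{cor}\label{test}
Suppose $T$ is NSOP$_1$. Let $(b_i)$ be any Morley sequence over $M$ in a global $M$-invariant extension of $\tp(b/M)$. Then $a\Kind_Mb$ if and only if there is $a'$ with $a'b_i\equiv_Mab$ for all $i$.
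\end{cor}

\begin{proof}
Let $p(x;y)=\tp(ab/M)$. If there is no such $a'$, then by compactness some formula in $p(x;b)$ Kim-divides over $M$.

Conversely, suppose $a'$ exists but $p(x;b)\vdash\bigvee_{j<k}\psi_j(x;c^j)$, where each $\psi_j(x;c^j)$ Kim-divides over $M$. Take a Morley sequence $(b'_ic_i^0\dots c_i^{k-1})_{i<\omega}$ over $M$ in a coheir extending $\tp(bc^0\dots c^{k-1}/M)$. By Proposition \ref{kim}, $\bigcup_ip(x;b'_i)$ has a realization. For some $j$, this realization satisfies $\psi_j(x;c^j_i)$ for infinitely many $i$. These $c^j_i$ form a Morley sequence in an $M$-invariant extension of $\tp(c^j/M)$. By Proposition \ref{kim} again, $\psi_j(x;c^j)$ does not Kim-divide over $M$, a contradiction.
\end{proof}

\section{Local character}\label{locsec}

\begin{defn}
Let $\kappa>|T|$ be a cardinal. A \emph{Kim-forking $\kappa$-chain} consists of an increasing continuous sequence $(N_i)_{i<\kappa}$ of models of size less than $\kappa$, formulas $\varphi_i(x;y_i)$ over $N_i$, and tuples $c_i\in N_{i+1}$, such that each $\varphi_i(x;c_i)$ Kim-forks over $N_i$ and $\{\varphi_i(x;c_i):i<\kappa\}$ is consistent.
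\end{defn}

The following is Simon's argument with heirs \cite[Section 3.1]{KRS19}, phrased for chains.

\begin{prop}\label{local}
If $T$ is NSOP$_1$ and $\kappa>|T|$ is regular, then there is no Kim-forking $\kappa$-chain.
\end{prop}

\begin{proof}
Suppose there is one. Let $a$ realize all the $\varphi_i(x;c_i)$, and put $N=\bigcup_iN_i$. There are fewer than $\kappa$ formulas over $N_ia$. So there is $f(i)$, with $i<f(i)<\kappa$, such that each of them with a solution in $N$ has one in $N_{f(i)}$. Let $\delta=\sup_nf^n(0)<\kappa$. By continuity, $\tp(c_\delta/N_\delta a)$ is finitely satisfiable in $N_\delta$. Extend it to a coheir over $N_\delta$ and take a Morley sequence in this coheir over $N_\delta a$. All its terms realize $\tp(c_\delta/N_\delta a)$, so $a\Kind_{N_\delta}c_\delta$ by Corollary \ref{test}. This contradicts $\models\varphi_\delta(a;c_\delta)$.
\end{proof}

\begin{rem}\label{size}
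The bound $|N_i|<\kappa$ appears in \cite[Corollary 4.6]{KR20}. It is not repeated when that corollary is restated as \cite[Theorem 8.1(4)]{KR20}, but it must be understood there. To see this, consider the NSOP$_1$ theory $T_1^*$ of \cite[Section 9.2]{KR20}, in which the maps $\mathrm{eval}(x,-)$ form a generic family of selectors for an equivalence relation. Given any infinite $\kappa$, let $N_0$ contain pairwise inequivalent elements $(o_i)_{i<\kappa}$, and build a continuous chain with $c_i\in N_{i+1}\setminus N_i$ equivalent to $o_i$. The formulas $\mathrm{eval}(x,o_i)=c_i$ are jointly consistent. The $i$th one Kim-divides over $N_i$, since an invariant Morley sequence in $\tp(c_i/N_i)$ has distinct terms.
\end{rem}

\section{Symmetry}\label{symsec}

\subsection{Cutting a coheir sequence in two}

We come to the main construction, which makes no assumption on $T$.

\begin{lem}\label{halving}
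Suppose $c\Kind_Mb$. There are coheirs $s(y)\supseteq\tp(b/M)$ and $q(z)\supseteq\tp(c/M)$ over $M$ and a sequence $(b_n,c_n,c'_n)_{n<\omega}$ such that:
\begin{enumerate}
\item $(b_nc_n)_{n<\omega}$ and $(b_nc'_n)_{n<\omega}$ are parallel over $M$.
\item $(b_nc'_n)_{n<\omega}$ is a Morley sequence in $q(z)\otimes s(y)$ over $M$.
\item $b_nc_m\equiv_Mbc$ whenever $m<n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p(y,z)=\tp(bc/M)$, let $s$ be any coheir extending $\tp(b/M)$, and put $S(\bar y)=s^{\otimes\omega}$. No formula in $\tp(c/Mb)$ Kim-divides over $M$, so $\bigcup_ip(y_i,z)$ is consistent with $S|_M$. By Lemma \ref{left}, there is a coheir
\[
Q(\bar y,z)\supseteq S(\bar y)\cup\bigcup_{i<\omega}p(y_i,z).
\]
Let $q$ be its restriction to $z$.

We choose $b_n,c_n,c'_n$ by recursion. Write
\[
E_n=Mb_{<n}c'_{<n},\qquad D_n=E_nc_{<n}.
\]
At the start of stage $n$ we will have a sequence $I_n$ such that
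\[
\begin{gathered}
I_n\text{ is a Morley sequence in }s\text{ over }E_n,\\
\text{and each of its terms realizes }p(y,c_m)\text{ for all }m<n.
\end{gathered}\tag{$\dagger_n$}
\]
Let $I_0$ be any Morley sequence in $s$ over $M$.

Given $I_n$, extract from it over $D_n$ a $D_n$-indiscernible sequence of order type $1+\omega+\omega$. This sequence still satisfies $(\dagger_n)$. Call its first term $b_n$ and its two $\omega$-blocks $J_0$ and $J_1$, in that order. Then $(J_1;J_0)$ realizes $(S\otimes S)|_{E_nb_n}$. As $Q$ extends $S$, we may choose $c'_n$ so that $(J_1;J_0c'_n)$ realizes $(S\otimes Q)|_{E_nb_n}$, that is,
\[
J_0c'_n\models Q|_{E_nb_n}\qquad\text{and}\qquad J_1\models S|_{E_nb_nJ_0c'_n}.
\]
By indiscernibility $J_1\equiv_{D_nb_n}J_0$, so we may choose $c_n$ with
\[
J_1c_n\equiv_{D_nb_n}J_0c'_n.
\]
Every term of $J_0$ realizes $p(y,c'_n)$, so every term of $J_1$ realizes $p(y,c_n)$. Also $J_1$ is a Morley sequence in $s$ over $E_{n+1}=E_nb_nc'_n$. Hence $I_{n+1}=J_1$ satisfies $(\dagger_{n+1})$, and the recursion continues.

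We have arranged, for all $m<n$, that
\[
b_nc_n\equiv_{D_n}b_nc'_n,\qquad b_nc'_n\models(q(z)\otimes s(y))|_{E_n},\qquad\models p(b_n,c_m).
\]
Each of these three conditions says that certain formulas over $M$ hold of all increasing tuples from $(b_n,c_n,c'_n)_{n<\omega}$. For the first, they are the formulas $\chi(y,z,\bar w)\leftrightarrow\chi(y,z',\bar w)$, where $(y,z,z')$ stands for the last triple and $\bar w$ for the earlier ones. For the second, they are the formulas of the types $(q\otimes s)^{\otimes k}|_M$. For the third, they are those of $p$. All three conditions therefore survive the extraction over $M$ of an $M$-indiscernible sequence of triples, and the extracted sequence satisfies (1)--(3).
\end{proof}

\subsection{The proof of symmetry}

\begin{thm}\label{symmetry}
If $T$ is NSOP$_1$ and $c\Kind_Mb$, then $b\Kind_Mc$.
\end{thm}

\begin{proof}
Let $p(y,z)=\tp(bc/M)$ and apply Lemma \ref{halving}. By (3) and compactness, $\bigcup_np(y,c_n)$ is consistent. By (1) and Lemma \ref{parallel}, so is $\bigcup_np(y,c'_n)$. By (2), $(c'_n)$ is a Morley sequence in $q$ over $M$, so $b\Kind_Mc$ by Corollary \ref{test}.
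\end{proof}

\section{The Independence Theorem}\label{itsec}

We first amalgamate two types without asking that the result be independent. The passage to alternate terms in the proof is the device behind the weak independence theorem \cite[Proposition 6.1]{KR20}.

\begin{lem}\label{amalgam}
Suppose $T$ is NSOP$_1$ and $c\Kind_Mb$. Suppose also that $b^*\equiv_Mb$, $c^*\equiv_Mc$, and $d\Kind_Mb^*c^*$. Then there is $d'$ with $d'b\equiv_Mdb^*$ and $d'c\equiv_Mdc^*$.
\end{lem}

\begin{proof}
Let $p_0(x;y)=\tp(db^*/M)$, $p_1(x;z)=\tp(dc^*/M)$, and $\pi(x;y,z)=p_0(x;y)\cup p_1(x;z)$. We must show that $\pi(x;b,c)$ is consistent. Take $s$, $q$, and $(b_n,c_n,c'_n)_{n<\omega}$ from Lemma \ref{halving}.

By Lemma \ref{left}, there is a coheir $r(y,z)\supseteq q(z)\cup\tp(b^*c^*/M)$. Let $s'$ be its restriction to $y$, and let $(e_nf_n)_{n<\omega}$ be a Morley sequence in $r$ over $M$. Since $d\Kind_Mb^*c^*$, the set $\bigcup_n\pi(x;e_n,f_n)$ is consistent. Hence so is its subset $\bigcup_n\pi(x;e_{2n},f_{2n+1})$.

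Now $(e_{2n}f_{2n+1})_{n<\omega}$ is a Morley sequence in $q(z)\otimes s'(y)$. This type agrees over $M$ with $q(z)\otimes s(y)$, because $s'|_M=s|_M$. So $\bigcup_n\pi(x;b_n,c'_n)$ is consistent by Proposition \ref{kim}, and then $\bigcup_n\pi(x;b_n,c_n)$ is consistent by Lemma \ref{parallel}. The last set contains $\pi(x;b_1,c_0)$, and $b_1c_0\equiv_Mbc$.
\end{proof}

To obtain an independent amalgam, we let $d$ be an entire Morley sequence.

\begin{thm}\label{independence}
Suppose $T$ is NSOP$_1$, $a\equiv_Ma'$, $a\Kind_Mb$, $a'\Kind_Mc$, and $b\Kind_Mc$. Then some $a''$ realizes $\tp(a/Mb)\cup\tp(a'/Mc)$ and satisfies $a''\Kind_Mbc$.
\end{thm}

\begin{proof}
By symmetry, $b\Kind_Ma$, $c\Kind_Ma'$, and $c\Kind_Mb$. Let $t$ be a coheir extending $\tp(a/M)$, and let $(a_i)_{i<\omega\cdot\omega}$ be a Morley sequence in $t$ over $M$. Corollary \ref{test} gives $b^*$ and $c^*$ such that
\[
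a_ib^*\equiv_Mab\quad\text{and}\quad a_ic^*\equiv_Ma'c\qquad\text{for all }i.
\]
Extracting over $Mb^*c^*$, we may assume that the sequence is $Mb^*c^*$-indiscernible. Its consecutive $\omega$-blocks form a Morley sequence in $t^{\otimes\omega}$ over $M$, and they all have the same type over $Mb^*c^*$. So the first block $d$ satisfies $b^*c^*\Kind_Md$ by Corollary \ref{test}, and $d\Kind_Mb^*c^*$ by symmetry.

Let $d'$ be given by Lemma \ref{amalgam}. It is a Morley sequence in $t$ over $M$, and each of its terms realizes $\tp(a/Mb)\cup\tp(a'/Mc)$. Extraction over $Mbc$ preserves both properties and makes the sequence $Mbc$-indiscernible. Let $a''$ be the first term of the resulting sequence. Then $bc\Kind_Ma''$ by Corollary \ref{test}, and $a''\Kind_Mbc$ by symmetry.
\end{proof}

\section{Characterizing NSOP$_1$ Theories}\label{mainsec}

We can now prove \cite[Theorem 8.1]{KR20}. For the converse implications we work over Skolem hulls of initial segments of the sequence in Lemma \ref{array}, as in \cite[Proposition 3.14 and Corollary 4.6]{KR20}.

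\begin{thm}[Kaplan--Ramsey]
For a complete theory $T$, the following conditions are equivalent.
\begin{enumerate}
\item $T$ is NSOP$_1$.
\item Ultrafilter independence of higher formulas: whether $(\varphi,M,\mathcal D)$ is higher depends only on $\varphi$, the model $M$, and $\Av(\mathcal D,\MM)|_M$.
\item Kim's lemma: if $\varphi(x;b)$ Kim-divides over a model $M$, then $\varphi$ $q$-divides over $M$ for every global $M$-invariant $q\supseteq\tp(b/M)$.
\item Local character: for some cardinal $\kappa>|T|$ (equivalently, for every regular $\kappa>|T|$), there is no Kim-forking $\kappa$-chain.
\item Symmetry: over every model $M$, $a\Kind_Mb$ is equivalent to $b\Kind_Ma$.
\item The independence theorem: over every model $M$, whenever $a\equiv_Ma'$, $a\Kind_Mb$, $a'\Kind_Mc$, and $b\Kind_Mc$, the type $\tp(a/Mb)\cup\tp(a'/Mc)$ has a realization $a''$ with $a''\Kind_Mbc$.
\end{enumerate}
\end{thm}

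\begin{proof}
Assume (1). Then (2) and (3) follow from Proposition \ref{kim}, (4) from Proposition \ref{local}, (5) from Theorem \ref{symmetry}, and (6) from Theorem \ref{independence}.

Now suppose $\varphi(x;y)$ has SOP$_1$, and fix any cardinal $\kappa>|T|$. We show that each of (2)--(6) fails. We may assume that $\MM$ is the reduct of a monster model of a Skolemization of $T$ of size $|T|$. Apply Lemma \ref{array} in this expansion to get $d$ and $(a_ib_i)_{i<\kappa}$. For a limit ordinal $\delta<\kappa$, let $M_\delta$ be the Skolem hull of $a_{<\delta}b_{<\delta}$. Then $|M_\delta|<\kappa$ and $a_\delta\equiv_{M_\delta}b_\delta$. From now on, types are taken in the original language.

Fix an ultrafilter on $\delta$ containing all nonempty final segments, and let $\mathcal D$ and $\mathcal E$ be its images under $i\mapsto a_i$ and $i\mapsto b_i$. Put $q=\Av(\mathcal D,\MM)$ and $r=\Av(\mathcal E,\MM)$. These are coheirs over $M_\delta$. For $\delta\leq j<\kappa$, we have
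\[
a_j\models q|_{M_\delta\,d\,a_{>j}b_{>j}}\qquad\text{and}\qquad b_j\models r|_{M_\delta\,d\,a_{>j}b_{>j}}.\tag{$\ddagger$}
\]
Indeed, finitely many parameters from $M_\delta$ involve only finitely many indices below $\delta$. So, by indiscernibility over $d$ in the expansion, a formula over the displayed set which holds of $a_j$ (or $b_j$) holds of $a_i$ (or $b_i$) for all sufficiently large $i<\delta$.

\emph{Failure of (2) and (3).} By $(\ddagger)$, both $q$ and $r$ extend $\tp(a_\delta/M_\delta)$. Moreover $(a_{\delta+n})_{n<\omega}$ and $(b_{\delta+n})_{n<\omega}$, read backwards, are Morley sequences over $M_\delta$ in $q$ and $r$ respectively. The formula $\varphi$ is consistent along the first and inconsistent along the second. Thus $(\varphi,M_\delta,\mathcal D)$ is higher and $(\varphi,M_\delta,\mathcal E)$ is not. In particular, $\varphi(x;a_\delta)$ Kim-divides over $M_\delta$, although $\varphi$ does not $q$-divide.

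\emph{Failure of (4).} The limit ordinals $\delta<\kappa$ form a closed set of order type $\kappa$. The models $M_\delta$ and the formulas $\varphi(x;a_\delta)$, all of which $d$ satisfies, therefore form a Kim-forking $\kappa$-chain.

For the remaining two conditions, put $M=M_\omega$. A formula that Kim-divides over $M$ has no solution in $M$, since such a solution would satisfy all its $M$-conjugates. Hence a type finitely satisfiable in $M$ does not Kim-fork over $M$, and $(\ddagger)$ gives
\[
a_\omega\Kind_Md,\qquad b_\omega\Kind_Ma_{\omega+1},\qquad a_{\omega+1}\Kind_Md.
\]

\emph{Failure of (5).} We have $a_\omega\Kind_Md$, but $\tp(d/Ma_\omega)$ contains the Kim-dividing formula $\varphi(x;a_\omega)$.

\emph{Failure of (6).} Since $b_\omega\equiv_Ma_\omega$, condition (6) would give $e$ with $e\equiv_{Ma_{\omega+1}}b_\omega$ and $e\equiv_{Md}a_\omega$. By the first equivalence and Lemma \ref{array}(3), $\varphi(x;e)\wedge\varphi(x;a_{\omega+1})$ is inconsistent. By the second and Lemma \ref{array}(2), $d$ satisfies it. This is a contradiction.
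\end{proof}

\end{document}
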